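# The optimal ellipticity condition for global strong solutions of fully nonlinear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzourakis proved that $F(x,D^2u)=f$ is well posed on $\mathbb R^n$, $n\ge5$, for $f\in L^2$, when $F$ is close to a linear elliptic operator. We replace closeness by a lower bound on the increments of $F$, and prove well-posedness for every $n\ge2$, every order, and every exponent $1<p<\infty$ for which that bound is coercive. The new condition cannot be weakened. It is necessary and sufficient for Lipschitz $F$ independent of $x$, and for every uniformly Lipschitz class of equations with arbitrary measurable dependence on $x$. In both cases the uniqueness estimate alone implies existence.

## 1. Introduction

Let $n\ge2$, $N,k\ge1$ and $1<p<\infty$. Let $E$ be the Euclidean space of symmetric $k$-linear maps from $\mathbb R^n$ to $\mathbb R^N$. Its elements $\eta\otimes\xi^{\otimes k}$ are called *rank-one*. For a Carathéodory map $F:\mathbb R^n\times E\to\mathbb R^N$ we study
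$$F[u]:=F(\cdot,D^ku)=f\quad\text{a.e. on }\mathbb R^n. \tag{1}$$
The main case is $k=2$.

Solutions are sought in $\dot W^{k,p}$, the space of $u\in W^{k,p}_{\rm loc}(\mathbb R^n;\mathbb R^N)$ with $D^ku\in L^p$, modulo polynomials of degree less than $k$. It is a Banach space with norm $\|D^ku\|_p$, and $C_c^\infty$ is dense in it [HK]. For $k=p=2$ and $n\ge5$, the Sobolev inequality identifies it with the space $W^{2,2}_*$ of [K1].

Let $c_p(F)\le\infty$ be the least constant in the uniqueness estimate
$$\|D^ku-D^kv\|_p\le c_p(F)\,\|F[u]-F[v]\|_p,\qquad u,v\in\dot W^{k,p}. \tag{2}$$
We call $F$ *well posed in $L^p$* if $c_p(F)<\infty$ and (1) has a solution whenever $f-F(\cdot,0)\in L^p$.

### Previous results

The main theorem of Katzourakis [K1] says that $F$ is well posed in $L^2$ if $k=2$, $n\ge5$, $N\ge 2$, $F(\cdot,0)=0$ and
$$\big|AZ-\alpha(x)\big(F(x,X+Z)-F(x,X)\big)\big|^2\le\beta\nu^2|Z|^2+\gamma|AZ|^2. \tag{K}$$
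Here $\alpha>0$, $\alpha^{\pm1}\in L^\infty$, $\beta,\gamma>0$ and $\beta+\gamma<1$. The constant symmetric tensor $A:E\to\mathbb R^N$ satisfies $\nu:=\min_{|\eta|=|\xi|=1}\eta\cdot A(\eta\otimes\xi\otimes\xi)>0$. Condition (K) forces $F(x,\cdot)$ to be uniformly Lipschitz.

Abugirda and Katzourakis [AK] proved a first-order analogue for $n\ge3$, and [K2] treats convex domains. These results rest on Campanato's near operators [C1]; see [BD] for a weaker notion of nearness. So do the $W^{2,p}$ results of Campanato [C2] and, recently, Sprekeler and Tran [ST]. By that method it is routine to extend [K1] to $n\le4$ and to $p$ near $2$.

All these conditions are only sufficient, and they compare $F$ with a fixed linear operator. Other methods are available for scalar equations under convexity-type and small-oscillation assumptions [Kr], and for planar Beltrami equations [AIS]. I know of no earlier necessary and sufficient condition for (1).

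### New results

A *gauge* is a continuous function $g:E\to[0,\infty)$ with $g(tZ)=|t|g(Z)$ for $t\in\mathbb R$. Let $C_p(g)\le\infty$ be the least constant in
$$\|D^k\phi\|_p\le C_p(g)\,\|g(D^k\phi)\|_p,\qquad\phi\in C_c^\infty(\mathbb R^n;\mathbb R^N). \tag{3}$$
Thus $C_p(g)\le C$ means that $C^pg^p-|\cdot|^p$ is quasiconvex at $0$.

**Definition.** $F$ is *$p$-elliptic* if there is a gauge $g$ with $C_p(g)<\infty$ such that
$$|F(x,X)-F(x,X')|\ge g(X-X')\quad\text{for a.e. }x\text{ and all }X,X'. \tag{4}$$
Let $I(F)$ be the set of $p\in(1,\infty)$ for which $F$ is $p$-elliptic.

The definition involves no linear operator, no monotonicity and no upper bound on $F$. It gives (2) at once. The point is that it also gives existence, and that it is necessary.

**Theorem A (sufficiency).** *Let $F$ be $p$-elliptic with gauge $g$.*

1. *$F$ is well posed in $L^p$, and $c_p(F)\le C_p(g)$.*
2. *$I(F)$ is an open interval. If $q\in I(F)$ and $f-F(\cdot,0)\in L^p\cap L^q$, the solutions in $\dot W^{k,p}$ and $\dot W^{k,q}$ coincide.*

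For the converse, put
$$g_F(x,Z)=\inf_{X\in E,\ t\ne0}\frac{|F(x,X+tZ)-F(x,X)|}{|t|}.$$
Given a family $\mathcal F$ of maps $E\to\mathbb R^N$, a *mixture* is a map $F(x,X)$ that agrees with a member of $\mathcal F$ on each piece of a countable measurable partition of $\mathbb R^n$.

**Theorem B (optimality).** *Let $\mathcal F$ be a nonempty family of $M$-Lipschitz maps $E\to\mathbb R^N$ vanishing at $0$, and let $g_{\mathcal F}=\inf_{F\in\mathcal F}g_F$. The following are equivalent.*

- *(a) Every Carathéodory $F$ with $F(x,\cdot)\in\mathcal F$ a.e. is well posed in $L^p$.*
- *(b) Every mixture $F$ has $c_p(F)<\infty$.*
- *(c) $C_p(g_{\mathcal F})<\infty$.*

*The largest value of $c_p(F)$ over mixtures is exactly $C_p(g_{\mathcal F})$. In particular, for a Lipschitz map $F=F(X)$,*
$$F\text{ is well posed in }L^p\iff c_p(F)<\infty\iff F\text{ is }p\text{-elliptic}.$$

So any hypothesis of the form "$F(x,\cdot)\in\mathcal F$ a.e.", with $\mathcal F$ uniformly Lipschitz, that yields the conclusion of [K1] is a special case of $2$-ellipticity. For an individual $x$-dependent map there is exactly one further obstruction, and it is linear.

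**Theorem C (individual equations).** *Let $F$ be Carathéodory and $M$-Lipschitz in $X$, with $F(\cdot,0)=0$.*

1. *$c_p(F)=C_p(g_F)$, where (3) is read with $g_F(x,D^k\phi(x))$.*
2. *Suppose this constant is finite. Call $L(x)=D_XF(x,X(x))$ a linearisation if $X(\cdot)$ is measurable and the derivative exists for a.e. $x$. Linearisations exist, and $F$ is well posed in $L^p$ if and only if $LD^k:\dot W^{k,p}\to L^p$ is onto for one, equivalently every, linearisation.*

Section 6 gives an algebraic test for $2$-ellipticity that contains (K). It also gives a $2$-elliptic system for which no reformulation satisfies (K), and shows that the linear obstruction in Theorem C can occur. Finally, the interval $I(F)$ need not contain $2$.

**Theorem D.** *Let $k=2$, $n\ge2$ and $1<q<p<\infty$. For some $N$ there is a Lipschitz map $F=F(X)$ that is $q$-elliptic but has $c_p(F)=\infty$.*

Taking $p=2$, Theorem A covers systems for which the $L^2$ estimate of [K1] is false.

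**Method and scope.** We solve the equation for $\partial_1^ku$, as one does for nonlinear Beltrami equations. In these variables, fine layering in the $x_1$ direction acts as averaging, an idea from the theory of composites [M]. It produces a convex family of equations sharing one a priori estimate, and the method of continuity applies. We do not treat boundary value problems. The criterion (3) is in general an integral inequality rather than an algebraic one.

## 2. Lamination in one direction

Let $V=\{\eta\otimes e_1^{\otimes k}:\eta\in\mathbb R^N\}$, so $\dim V=N$. Let $P$ and $\Pi$ be the orthogonal projections of $E$ onto $V$ and $V^\perp$.

An *integrand* is a function $g:\mathbb R^n\times E\to[0,\infty)$ that is measurable in $x$, even and $\Lambda$-Lipschitz in $Z$ for some constant $\Lambda$, and zero at $Z=0$. We define $C_p(g)$ by (3). By density, (3) then holds on all of $\dot W^{k,p}$. Put
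$$\hat g(x,Z)=\inf_\mu\ \max_{v\in\operatorname{supp}\mu}g(x,Z+v),$$
where $\mu$ ranges over finitely supported probability measures on $V$ with mean zero.

**Lemma 1.** *Let $g$ be an integrand with $C=C_p(g)<\infty$.*

- *(a) $\hat g$ is an integrand with the same $\Lambda$, and $\hat g\le g$. It is $1$-homogeneous if $g$ is. Each set $\{v\in V:\hat g(x,Z+v)\le c\}$ is closed and convex.*
- *(b) $C_p(\hat g)=C$.*
- *(c) For each $\xi$ and a.e. $x$, we have $|Z|\le C\hat g(x,Z)\le Cg(x,Z)$ for all $Z=\eta\otimes\xi^{\otimes k}$.*

*Proof.* (a) By continuity, the infimum may be restricted to measures with rational weights and atoms. Enumerate them as $\mu_1=\delta_0,\mu_2,\dots$. This gives measurability. Next, $\hat g(x,Z)<c$ holds exactly when $Z$ lies in the convex hull of $\{Z'\in Z+V:g(x,Z')<c\}$. This gives convexity. The other assertions are immediate.

(b) Put $G=C^pg^p-|\cdot|^p$. Let $\phi\in C_c^\infty$, and let $\Omega_1,\dots,\Omega_m$ be disjoint bounded measurable sets. Set $\mu_x=\mu_i$ on $\Omega_i$ and $\mu_x=\delta_0$ elsewhere. We claim that
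$$\int\!\!\int G(x,D^k\phi(x)+v)\,d\mu_x(v)\,dx\ge0. \tag{5}$$

By inner regularity we may assume the $\Omega_i$ compact. Choose $\chi_i\in C_c^\infty$ with disjoint supports and $1_{\Omega_i}\le\chi_i\le1$. Choose $1$-periodic $w_i\in W^{k,\infty}(\mathbb R;\mathbb R^N)$ such that $s_i=w_i^{(k)}\otimes e_1^{\otimes k}$ is a step function with distribution $\mu_i$. This is possible because $\mu_i$ has mean zero.

The functions $\phi_j=\phi+j^{-k}\sum_i\chi_i(x)w_i(jx_1)$ are supported in a fixed compact set and satisfy, uniformly,
$$D^k\phi_j=D^k\phi+\sum_i\chi_i(x)s_i(jx_1)+O(1/j).$$
By (3), $\int G(x,D^k\phi_j)\ge0$. As $j\to\infty$, the indicator of $\{s_i(jx_1)=v\}$ converges weakly-$*$ to $\mu_i(\{v\})$. Passing to this limit and then letting $\chi_i\to1_{\Omega_i}$ proves (5).

Now let $g_m(x,Z)=\min_{i\le m}\max_{v\in\operatorname{supp}\mu_i}g(x,Z+v)$. Let $\Omega_i$ be the set of $x\in\operatorname{supp}\phi$ where this minimum, for $Z=D^k\phi(x)$, is first attained at $i$. Jensen's inequality and (5) give
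$$\int|D^k\phi|^p\le\int\!\!\int|D^k\phi+v|^p\,d\mu_x\,dx\le C^p\int g_m(x,D^k\phi)^p.$$
Since $g\ge g_m\downarrow\hat g$, dominated convergence gives $C_p(\hat g)\le C$. The reverse inequality follows from $\hat g\le g$.

(c) Apply (5) with $\phi=0$, with the measure $\frac12(\delta_v+\delta_{-v})$ on an arbitrary bounded measurable set, for rational $v\in V$. Since $G$ is even and continuous in $Z$, for a.e. $x$ we get $G(x,v)\ge0$ for all $v\in V$. The same argument works with any direction $\xi$ in place of $e_1$. By (b) it also applies to $\hat g$. ∎

## 3. Equations solved for $\partial_1^ku$

In this section $g$ is an integrand, $C=C_p(g)<\infty$ and $B=\Lambda C$. Let $\mathcal H$ be the set of maps $h:\mathbb R^n\times V^\perp\to V$, measurable in $x$, such that $h(\cdot,0)\in L^p$ and
$$\hat g\big(x,\;Y-Y'+h(x,Y)-h(x,Y')\big)=0\quad\text{for a.e. }x\text{ and all }Y,Y'. \tag{6}$$
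If $\hat g(x,Y+v)=0$ with $v\in V$, Lemma 1(c) gives $|v|\le C\hat g(x,v)\le B|Y|$. So (6) makes $h(x,\cdot)$ $B$-Lipschitz, and we may define
$$T_h:\dot W^{k,p}\to L^p(\mathbb R^n;V),\qquad T_hu=PD^ku-h(\cdot,\Pi D^ku).$$

**Lemma 2.** *The set $\mathcal H$ is convex, and every $h\in\mathcal H$ satisfies*
$$\|D^k(u-u')\|_p\le B\|T_hu-T_hu'\|_p. \tag{7}$$
*If $T_h$ is onto for one $h\in\mathcal H$, it is onto for all. If also $C_q(g)<\infty$, the same holds for $L^p\cap L^q$ and $\dot W^{k,p}\cap\dot W^{k,q}$, with the sum norms and $B=\Lambda\max(C_p(g),C_q(g))$.*

*Proof.* Convexity follows from Lemma 1(a). Put $Z=D^k(u-u')$ and $r=T_hu-T_hu'$. Then
$$Z-r=\Pi Z+h(\cdot,\Pi D^ku)-h(\cdot,\Pi D^ku'),$$
so $\hat g(x,Z-r)=0$ and hence $\hat g(x,Z)\le\Lambda|r|$. Lemma 1(b) gives (7).

Let $h_0,h_1\in\mathcal H$, and let $T_t$ correspond to $(1-t)h_0+th_1\in\mathcal H$. If $T_s$ is onto, the equation $T_tu=r$ can be written as
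$$u=T_s^{-1}\big(r+(T_s-T_t)u\big).$$
The right side is Lipschitz in $u$ with constant at most $2B^2|t-s|$. So $T_t$ is onto when $2B^2|t-s|<1$, and finitely many steps lead from $0$ to $1$. The proof for two exponents is identical. ∎

**Lemma 3.** *Suppose $|F(x,X)-F(x,X')|\ge g(x,X-X')$ for a.e. $x$ and all $X,X'$. Then for a.e. $x$,*
$$|v|\le C|F(x,X+v)-F(x,X)|\qquad(X\in E,\ v\in V), \tag{8}$$
*and $F(x,\cdot)$ maps each coset of $V$ bijectively onto $\mathbb R^N$. Each level set of $F(x,\cdot)$ is the graph of a map $V^\perp\to V$ satisfying (6) at $x$. If $f-F(\cdot,0)\in L^p$, then (1) is equivalent to $T_hu=0$ for some $h\in\mathcal H$.*

*Proof.* Inequality (8) follows from Lemma 1(c). It shows that the continuous map $v\mapsto F(x,X+v)$ is injective with closed image. The image is open by invariance of domain, so it is $\mathbb R^N$. The level sets are therefore graphs. On the difference of two points of a level set, $g(x,\cdot)$ vanishes, and hence so does $\hat g(x,\cdot)$.

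Define $h$ by $F(x,Y+h(x,Y))=f(x)$. By (8), $|h(x,0)|\le C|f(x)-F(x,0)|$. For measurability, fix $Y$ and a dense sequence $(v_i)$ in $V$. Let $h_j(x)$ be the first $v_i$ with $|F(x,Y+v_i)-f(x)|<1/j$. Then $h_j$ is measurable and $|h_j(x)-h(x,Y)|\le C/j$. ∎

## 4. Proof of Theorem A

The Lipschitz gauges $g_j(Z)=\inf_{Z'}(g(Z')+j|Z-Z'|)$ satisfy $g_j\le g\le g_j+\varepsilon_j|\cdot|$ with $\varepsilon_j\to0$. Hence $C_p(g_j)\to C_p(g)$, and we may assume $g$ is Lipschitz. Then (3) and (4) give $c_p(F)\le C_p(g)$.

**Existence.** Let $\mathcal L$ be the set of linear maps $\ell:V^\perp\to V$ with $\hat g(Y+\ell Y)=0$ for all $Y$. It is a compact convex subset of $\mathcal H$.

By Lemma 3, a level set of $F(x,\cdot)$ is the graph of a Lipschitz map satisfying (6). Since $\hat g$ is homogeneous and continuous, the derivative of this map belongs to $\mathcal L$ wherever it exists. By Rademacher's theorem, $\mathcal L\ne\emptyset$.

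Fix $\ell_0\in\mathcal L$ and put $A_0=P-\ell_0\Pi$, so that $T_{\ell_0}=A_0D^k$. The function $\hat g$ vanishes on $\ker A_0$. By Lemma 1(c), this kernel contains no nonzero rank-one tensor. Thus the symbol $\eta\mapsto A_0(\eta\otimes\xi^{\otimes k})$ is invertible for every $\xi\ne0$.

The Fourier transform now gives a Schwartz solution of $T_{\ell_0}u=r$ whenever $\hat r\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Such $r$ are dense in $L^p$, and the range of $T_{\ell_0}$ is closed by (7). So $T_{\ell_0}$ is onto. Lemmas 2 and 3 now solve (1).

**Two exponents.** If $p,q\in I(F)$, let $g$ be the maximum of two Lipschitz gauges, one for each exponent. The argument above, run in $L^p\cap L^q$, gives a solution in $\dot W^{k,p}\cap\dot W^{k,q}$. By uniqueness the two solutions coincide.

**A gauge made of linear pieces.** Put
$$g_*(Z)=\min_{\ell\in\mathcal L}|PZ-\ell\,\Pi Z|.$$
We claim that (4) holds with the gauge $g_*/C$. Fix $x,X,X'$, and let the level set of $F(x,\cdot)$ through $X$ be the graph of $h$. We have $Dh\in\mathcal L$ a.e., and $\mathcal L$ is compact and convex. Mollifying $h$, integrating along a segment and passing to the limit gives $\ell\in\mathcal L$ with $h(\Pi X')-h(\Pi X)=\ell\,\Pi(X'-X)$. By (8),
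$$g_*(X'-X)\le|PX'-h(\Pi X')|\le C|F(x,X')-F(x,X)|,$$
as claimed.

For measurable $h:\mathbb R^n\to\mathcal L$, the linear operator $S_h=D^kT_h^{-1}$ has norm at most $B$ on $L^p$. Call an exponent $r$ *good* if $\|S_hf\|_r\le K\|f\|_r$ for all $f\in L^p\cap L^r$, with $K$ independent of $h$.

Every good $r$ belongs to $I(F)$. Indeed, given $\phi\in C_c^\infty$ and $\varepsilon>0$, choose a finitely valued $h$ with $|T_h\phi|\le g_*(D^k\phi)+\varepsilon|D^k\phi|$. Since $D^k\phi=S_hT_h\phi$, letting $\varepsilon\to0$ gives $C_r(g_*)\le K$.

**$I(F)$ is an interval.** Let $q\in I(F)$, and choose $g$ for both exponents as above. Then $q$ is good by the two-exponent form of Lemma 2. By the Riesz–Thorin theorem, so is every exponent between $p$ and $q$.

**$I(F)$ is open.** This is a version of Shneiberg's stability theorem, and we give a direct proof. Put $S_t=S_{(1-t)\ell_0+th}$. By Mikhlin's theorem, $S_0$ is bounded on every $L^r$, $1<r<\infty$.

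Suppose $S_s$ is bounded on $L^r$, uniformly in $h$, for all $r$ near $p$. Its $L^p$ norm is at most $B$, and complexification costs at most a factor $2$. So Riesz–Thorin gives $\|S_s\|_{L^r\to L^r}\le3B$ for $r$ in a smaller neighbourhood of $p$, independent of $h$. For $|t-s|\le1/(12B^2)$, the Neumann series
$$S_t=S_s\sum_{j\ge0}\big[(t-s)(h-\ell_0)\Pi S_s\big]^j$$
converges on both $L^p$ and $L^r$, and gives $\|S_t\|_{L^r\to L^r}\le6B$. After finitely many steps we reach $t=1$. Thus all $r$ near $p$ are good. ∎

## 5. Necessity

### Proof of Theorem C(1)

The function $g_F$ is a homogeneous integrand, and $c_p(F)\le C_p(g_F)$ is immediate. Suppose $c=c_p(F)<\infty$.

**Step 1: freeing the base point.** Consider the integrand
$$d(x,Z)=\inf_X|F(x,X+Z)-F(x,X)|.$$
We show that $C_p(d)\le c$, using an elementary case of the idea behind Alberti's Lusin theorem [A].

Let $(X_i)$ be dense in $E$, and let $d_j$ be the corresponding minimum over $X_1,\dots,X_j$. Given $\phi\in C_c^\infty$, partition $\operatorname{supp}\phi$ into measurable sets $\Omega_1,\dots,\Omega_j$ such that $X_i$ realises $d_j(x,D^k\phi(x))$ on $\Omega_i$. Choose compact sets $K_i\subset\Omega_i$. By cutting off polynomials, we find $v\in C_c^\infty$ with $D^kv=X_i$ on $K_i$. Estimate (2) for $v+\phi$ and $v$ gives
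$$\int|D^k\phi|^p\le c^p\int d_j(x,D^k\phi)^p+c^pM^p\int_{\mathbb R^n\setminus\bigcup K_i}|D^k\phi|^p.$$
The last term does not involve $v$ and can be made arbitrarily small. Letting $j\to\infty$ proves $C_p(d)\le c$.

**Step 2: passing to small amplitudes.** Put
$$m(x,Z)=\limsup_{t\to0}\frac{d(x,tZ)}{|t|}.$$
This is a homogeneous integrand. It is the decreasing limit, as $\delta\downarrow0$, of the integrands $m_\delta=\sup_{0<|t|\le\delta}d(x,tZ)/|t|$. Step 1 applied to $\delta\phi$ gives $C_p(m_\delta)\le c$. By dominated convergence and Lemma 1(b),
$$C_p(\hat m)=C_p(m)\le c.$$

**Step 3: returning to finite increments.** Apply Lemma 3 with the integrand $d$. For a.e. $x$, the map $\Psi(X)=(\Pi X,F(x,X))$ is a bijection from $E$ onto $V^\perp\times\mathbb R^N$. Its inverse is Lipschitz, because (8) gives
$$|P(X-X')|\le c\,|F(x,X)-F(x,X')|+cM|\Pi(X-X')|.$$
Fix $X,Z$, put $b=|F(x,X+Z)-F(x,X)|$, and define the Lipschitz curve
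$$\zeta(s)=\Psi^{-1}\big((1-s)\Psi(X)+s\Psi(X+Z)\big),\qquad0\le s\le1.$$
Along it, $d(x,\zeta(s+t)-\zeta(s))\le|t|b$. Hence for a.e. $s$,
$$m(x,\zeta'(s))\le b\qquad\text{and}\qquad\zeta'(s)\in Z+V.$$
Since $Z=\int_0^1\zeta'(s)\,ds$, Lemma 1(a) gives $\hat m(x,Z)\le b$. As $\hat m$ is homogeneous, it follows that $\hat m\le g_F$. Therefore $C_p(g_F)\le c$. ∎

### Proof of Theorem C(2)

Use Section 3 with $g=g_F$ and $c=C_p(g_F)$. Any linearisation satisfies $|L(x)Z|\ge g_F(x,Z)$. By Lemma 1(c), $L(x)|_V$ is invertible with uniformly bounded inverse. The map $h_L(x,Y)=-(L(x)|_V)^{-1}L(x)Y$ belongs to $\mathcal H$, and $LD^k=(L|_V)T_{h_L}$. If one linearisation is onto, Lemmas 2 and 3 show that all are, and that $F$ is well posed.

Next we find $v\in\dot W^{k,p}$ such that $F(x,\cdot)$ is differentiable at $D^kv(x)$ for a.e. $x$. Let $v_X$ be $e^{-|x|^2}$ times the homogeneous polynomial of degree $k$ whose $k$-th derivative is $X$. The linear map $X\mapsto D^kv_X(x)$ is real analytic in $x$ and is the identity at $x=0$. So it is invertible for a.e. $x$. By the theorems of Rademacher and Fubini, $v=v_X$ works for a.e. $X$. Let $L$ be the resulting linearisation.

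Suppose $F$ is well posed, and let $f\in L^p$. For $t>0$ solve $F[v+tu_t]=F[v]+tf$. Then $Z_t=D^ku_t$ satisfies $\|Z_t\|_p\le c\|f\|_p$, and
$$f-LZ_t=\frac{F(\cdot,D^kv+tZ_t)-F(\cdot,D^kv)-tLZ_t}{t}.$$
Fix $R$. By differentiability, $(f-LZ_t)1_{\{|Z_t|\le R\}}\to0$ a.e. as $t\to0$. The set $\{|Z_t|>R\}$ has measure at most $(c\|f\|_p/R)^p$. Thus $f-LZ_t$ tends to zero locally in measure. It is bounded in $L^p$, so it tends to zero weakly.

The range of $LD^k$ is a closed subspace by (7), hence weakly closed. It therefore contains $f$. ∎

### Proof of Theorem B

The function $g_{\mathcal F}$ is an $M$-Lipschitz gauge. Theorem A gives (c)⇒(a), together with $c_p(F)\le C_p(g_{\mathcal F})$. The implication (a)⇒(b) is trivial. It remains to construct a mixture with $c_p(F)\ge C_p(g_{\mathcal F})$, whether or not the latter is finite.

Choose $\phi_j\in C_c^\infty$ with $\|D^k\phi_j\|_p=1$ and $\|g_{\mathcal F}(D^k\phi_j)\|_p\to1/C_p(g_{\mathcal F})$. Translate them so that their supports are disjoint. By equicontinuity on the unit sphere, for each $j$ there are finitely many $F_i\in\mathcal F$ with $\min_ig_{F_i}\le g_{\mathcal F}+|\cdot|/j$. Using these on $\operatorname{supp}\phi_j$, we obtain a single mixture $F$ such that
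$$g_F(x,D^k\phi_j)\le g_{\mathcal F}(D^k\phi_j)+|D^k\phi_j|/j\qquad\text{for all }j.$$
By Theorem C(1), $c_p(F)=C_p(g_F)\ge C_p(g_{\mathcal F})$.

The last assertion of the theorem is the case $\mathcal F=\{F-F(0)\}$. ∎

## 6. An algebraic test and two examples

**Corollary 4.** *Let $Q$ be a quadratic form on $E$ that is positive on nonzero rank-one tensors. Suppose*
$$|F(x,X+Z)-F(x,X)|^2\ge Q(Z)\quad\text{for a.e. }x\text{ and all }X,Z.$$
*Then $F$ is well posed in $L^p$ for all $p$ in an open interval containing $2$. Condition (K) implies this hypothesis.*

*Proof.* The real and imaginary parts of $\widehat{D^k\phi}(\xi)$ are rank-one. By Plancherel's theorem, $\int Q(D^k\phi)\ge\delta\int|D^k\phi|^2$ for some $\delta>0$. So Theorem A applies with $g=\sqrt{Q_+}$ and $p=2$.

Assume (K). Let $R(Z)^2$ be its right side and put $\theta=\sqrt{\beta+\gamma}$. With $b=|F(x,X+Z)-F(x,X)|$, we have
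$$|AZ|^2\le(\alpha b+R(Z))^2\le\frac{\alpha^2b^2}{1-\theta}+\frac{R(Z)^2}{\theta}.$$
Thus $b^2\ge Q(Z):=\|\alpha\|_\infty^{-2}(1-\theta)\big(|AZ|^2-R(Z)^2/\theta\big)$. For rank-one $Z$ we have $|AZ|\ge\nu|Z|$, and hence $R(Z)^2\le\theta^2|AZ|^2$. Therefore $Q(Z)\ge\|\alpha\|_\infty^{-2}(1-\theta)^2\nu^2|Z|^2$. ∎

The first-order condition of [AK] implies an inequality of the form (K) by Cauchy–Schwarz, with $|AZ|\ge\nu|Z|$ on rank-one tensors. So it is covered too.

**Example 5 (strictly beyond (K)).** Let $k=N=2$ and $a,b>0$, and consider
$$\Delta u_1+a|D^2u_2|=f_1,\qquad\Delta u_2+b|D^2u_1|=f_2.$$

*This system is well posed in $L^2$ if and only if $ab<1$.* Inequality (4) holds with
$$g(Z)^2=(|\operatorname{tr}Z_1|-a|Z_2|)_+^2+(|\operatorname{tr}Z_2|-b|Z_1|)_+^2.$$
The numbers $s_i=\|D^2\phi_i\|_2=\|\Delta\phi_i\|_2$ satisfy $s_1\le as_2+\|g(D^2\phi)\|_2$ and $s_2\le bs_1+\|g(D^2\phi)\|_2$. So $C_2(g)<\infty$ if $ab<1$.

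If $ab\ge1$, put $e=e_1\otimes e_1$ and take $X_2=e$ and a unit matrix $X_1$ with $X_1:e=1/(ab)$. Then $DF(X)$ annihilates the rank-one tensor $(-ae,e)$. By Lemma 1(c) and Theorem C(1), $c_p(F)=\infty$ for every $p$.

*If $ab<1$ and $a\ge\sqrt2$, no map with the same zero set as $F$ satisfies (K).* Otherwise (K) with $X=0$ would give $|AZ|<\nu|Z|$ at every nonzero zero of $F$. Two such zeros are
$$Z^\pm=\Big(-I,\ -\frac b{\sqrt n}I\pm T\Big),\qquad\operatorname{tr}T=0,\quad|T|^2=\frac{n^2}{a^2}-b^2.$$
They satisfy $|Z^\pm|^2=n+n^2/a^2\le n^2$, so $|AZ^\pm|<n\nu$. Their midpoint is $\eta\otimes I$ with $|\eta|\ge1$. But $\eta\cdot A(\eta\otimes I)\ge n\nu|\eta|^2$, a contradiction.

Finally, keep $ab<1$ and compose $F$ with the bi-Lipschitz map $z\mapsto z\exp(i\log|z|)$ of $\mathbb R^2=\mathbb C$. The result $\tilde F$ is still $2$-elliptic, and $\tilde F[\tau u]=-\tau\tilde F[u]$ for $\tau=\exp\pi$. A nearness inequality $\|\mathcal Au-\alpha\tilde F[u]\|\le K\|\mathcal Au\|$ with $K<1$ and $\mathcal A$ linear, applied to $u$ and $\tau u$, forces $\mathcal Au=0$. So $\tilde F$ is not near any nonzero linear operator, in any norm.

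**Example 6 (the obstruction in Theorem C occurs).** On $\mathbb R^3$, with $r=|x|$, consider the operator of Gilbarg–Serrin type
$$Lu=\Delta u+7\cdot1_{\{r>1\}}u_{rr}.$$
We show that $c_2(L)<\infty$ but $L$ is not onto. The operator respects the decomposition into spherical harmonics. Let $u\in C_c^\infty$.

For a component $u=U(r)Y$, where $Y$ is a normalised spherical harmonic with eigenvalue $\lambda\ge2$,
$$\int u_{rr}(\Delta u-u_{rr})=\int_0^\infty U''(2rU'-\lambda U)\,dr=(\lambda-1)\int_0^\infty U'^2\,dr\ge0.$$
Hence $\|u_{rr}\|_2\le\|Lu\|_2$ and $\|\Delta u\|_2\le8\|Lu\|_2$.

For the radial component $u=U(r)$, with $f=Lu$,
$$U'=r^{-2}\int_0^rs^2f\,ds\quad(r\le1),\qquad U'=-\tfrac18r^{-1/4}\int_r^\infty s^{1/4}f\,ds\quad(r\ge1).$$
Hardy's inequalities give $\|U'/r\|_{L^2(\mathbb R^3)}\le C\|f\|_2$, and the equation then bounds $U''$. So $c_2(L)<\infty$. Matching the two formulas at $r=1$ shows that the range of $L$ is orthogonal to $1_{\{r<1\}}+\frac18r^{-7/4}1_{\{r>1\}}\in L^2(\mathbb R^3)$.

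## 7. Proof of Theorem D

Following Fefferman [F], we use Besicovitch's construction [S, Ch. X, §1]. For every $\varepsilon>0$ it gives $J$ rectangles $R_j$ of size $1\times J^{-1}$, lying in a disc independent of $\varepsilon$, with two properties:

- $|\bigcup R_j|<\varepsilon$;
- the translates $\tilde R_j$ of the $R_j$ by two units along their long sides are pairwise disjoint.

We will take $\varepsilon$ small in terms of $n,p,q$. Multiply all rectangles by $(0,1)^{n-2}$ and keep their names. Let $Q_0=(-\frac12,\frac12)^n$. Choose affine maps $\Theta_j$ taking $\tilde R_j$ to $Q_0$ and $R_j$ to $Q_0+2e_1$, whose linear parts satisfy $|M_jz|\ge|z|$.

**The system.** Put $N=2J$ and $M_{J+j}=M_j$. Write $|\cdot|_q$ for the $\ell^q$ norm on $\mathbb R^N$. For $Z=(Z_1,\dots,Z_N)\in E$ set
$$Z^{(j)}=M_j^{-T}Z_jM_j^{-1},\qquad AZ=(\operatorname{tr}Z^{(j)})_{j\le N},\qquad|Z|_*=\Big(\sum_j|Z^{(j)}|^q\Big)^{1/q}.$$
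Apply the Calderón–Zygmund inequality to each component after a linear change of variables. This gives $\kappa=\kappa(n,q)>0$ with
$$(2\kappa)^q\int|D^2\phi|_*^q\le\int|AD^2\phi|_q^q. \tag{9}$$

Let $(y_i)$ be dense in the unit ball of $|\cdot|_q$. Let $X_i=3iX_0$ with $|X_0|_*=1$, and define
$$F(X)=AX-\kappa\sum_{i\ge1}y_i\,(1-|X-X_i|_*)_+.$$
The summands have separated supports, so the sum is $1$-Lipschitz from $|\cdot|_*$ to $|\cdot|_q$. Thus (4) holds with a positive multiple of $(|AZ|_q-\kappa|Z|_*)_+$. By (9), $F$ is $q$-elliptic.

For small $t>0$ we have $F(X_i+tZ)-F(X_i)=t(AZ+\kappa|Z|_*y_i)$. Hence $g_F$ vanishes on the cone
$$\mathcal C=\{Z:|AZ|_q\le\kappa|Z|_*\}.$$
We also use the smaller cone $\mathcal C'=\{Z:|AZ|_q\le\frac\kappa4|Z|_*\}$, which contains $\ker A\ne\{0\}$.

**Test functions.** Let $\rho\in C_c^\infty(Q_0)$ be radial with integral $1$. Let $w$ be the $x_1$-derivative of its Newtonian potential. Then $\Delta w=\partial_1\rho$, and outside $Q_0$ the function $w$ is a nonzero multiple of $x_1/|x|^n$. There $Dw\neq0$ and $(D^2w)x=-nDw$. So $|D^2w|\ge2c_0$ on $Q_0+2e_1$ for some $c_0>0$. Also $D^2w=O(|x|^{-n-1})$ and $\int D^2w=0$.

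For $\lambda>0$, the sum
$$\sum_{z\in\mathbb Z^n}D^2(w\circ\Theta_j)(x+\lambda z)$$
is smooth and periodic with mean zero. Its Fourier coefficient at $\xi$ is a multiple of $\xi\otimes\xi$. It is therefore the Hessian of a smooth $\lambda\mathbb Z^n$-periodic function $\psi_j$, and
$$H_j:=M_j^{-T}(D^2\psi_j)M_j^{-1}=\sum_z(D^2w)(\Theta_jx+\lambda M_jz).$$
Since $|M_jz|\ge|z|$, the terms with $z\ne0$ contribute $O(\lambda^{-n-1})$ on $R_j$, uniformly in $j$ and $\varepsilon$.

Fix $\lambda=\lambda(n)$ so large that this contribution is at most $c_0$ and one period cube contains all the $R_j$ and $\tilde R_j$. After multiplying the $\psi_j$ by a constant, we have on that cube
$$|\operatorname{tr}H_j|\le\tfrac\kappa4\,1_{\tilde R_j},\qquad|H_j|\ge c_11_{R_j}, \tag{10}$$
with $c_1=c_1(n,q)>0$.

**The contradiction.** Suppose $c_p(F)<\infty$. By Theorem C(1), for large $K$ the function $G=|\cdot|_*^p-Kg_F^p$ satisfies $\int G(D^2\phi)\le0$ for all $\phi\in C_c^\infty$. Cutting off on large cubes gives $\langle G(D^2\psi)\rangle\le0$ for smooth periodic $\psi$, where $\langle\cdot\rangle$ is the mean over a period cube. Define
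$$U(Z)=\sup_{\psi\text{ smooth periodic}}\langle G(Z+D^2\psi)\rangle.$$
Then $U\ge G$, $U(0)=0$, and $U$ is $p$-homogeneous. The function $-U$ is the quasiconvex envelope of the continuous function $-G$, and it is quasiconvex [FM, Prop. 3.4]. That is,
$$U(Z)\ge\langle U(Z+D^2\psi)\rangle\quad\text{for all }Z\text{ and all smooth periodic }\psi. \tag{11}$$
Apply (11) at $0$ with $D^2\psi=Z$ on an open set. This shows that $U(Z)<\infty$ for every $Z$. Since $U\ge|\cdot|_*^p$ on $\mathcal C$,
$$\omega:=\inf\{U(Z):Z\in\mathcal C',\ |Z|_*=1\}\in[1,\infty).$$

Take $Z\in\mathcal C'$ with $|Z|_*=1$. One of the two blocks of components, $j\le J$ or $j>J$, has $|\cdot|_*$-norm at least $\frac12$. Let $\psi$ be zero in that block and equal to $(\psi_1,\dots,\psi_J)$ in the other. Put $Y=Z+D^2\psi$.

By (10) and the disjointness of the $\tilde R_j$, we have $|AY|_q\le\kappa/2$. Also $|Y|_*\ge\frac12$. So $Y\in\mathcal C$ everywhere, and $Y\in\mathcal C'$ wherever $|Y|_*\ge2$. By (11),
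$$U(Z)\ge\omega\big(\langle|Y|_*^p\rangle-2^p\big).$$

The function $\sum_j1_{R_j}$ has integral $1$ and vanishes outside a set of measure less than $\varepsilon$. Hölder's inequality and (10) give
$$\langle|Y|_*^p\rangle^{1/p}\ge c_1\Big\langle\Big(\sum_j1_{R_j}\Big)^{p/q}\Big\rangle^{1/p}-1\ge c_1\lambda^{-n/p}\varepsilon^{1/p-1/q}-1.$$
Since $p>q$, a small enough choice of $\varepsilon$ gives $U(Z)\ge2\omega$ for every such $Z$. This contradicts the definition of $\omega$. ∎
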